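\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}

\title{The higher Myshkis--Lillo constants\\ and sharp dimension bounds for delay equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The constants $3/2$ of Myshkis and $2.75+\ln2$ of Lillo are the least delays at which $x'(t)=p(t)x(\tau(t))$, with $p\equiv-1$ and $p\equiv1$ respectively, can have a nontrivial periodic solution. We determine, up to $o(1)$, the delay needed for $N$ independent periodic solutions. It is $N+o(1)$ for negative and for mixed feedback, and $N+1+\ln N-\ln\ln N+o(1)$ for positive feedback. The lower bounds apply to all solutions bounded on the negative half-line, a space whose dimension was first estimated by Kurzweil. For $|p|\le1$ and delay at most $h$, the greatest possible dimension is $\lfloor h\rfloor$ or $\lceil h\rceil$, and it equals $\lfloor h\rfloor$ outside a set of delays of density zero. The same method shows that a compact invariant set of a system of $n$ nonlinear delay equations with Lipschitz constant $L$ has box-counting dimension less than $n(Lh+1)$, while the value $n\lfloor Lh\rfloor$ is attained whenever $Lh\ge2$.
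\end{abstract}

\section{Introduction}

Consider the scalar equation with a variable delay
\begin{equation}\label{eq}
x'(t)=p(t)x(\tau(t)),\qquad |p(t)|\le1,\quad 0\le t-\tau(t)\le h,
\end{equation}
where $h>0$ and $p,\tau$ are measurable on $\R$. Solutions are locally absolutely continuous and satisfy \eqref{eq} almost everywhere. We speak of \emph{negative}, \emph{positive} and \emph{mixed feedback} when $p\equiv-1$, $p\equiv1$ and $|p|\equiv1$, respectively. The normalization $|p|\equiv1$ amounts to a change of time \cite[Appendix B]{BS}.

The starting point of the theory is the following pair of sharp criteria.

\begin{proposition}[Myshkis \cite{My}, Lillo \cite{Li}; see \cite{BS}]\label{ML}
If $p\equiv-1$ and $h<3/2$, or if $p\equiv1$ and $h<2.75+\ln2$, then every solution of \eqref{eq} with arbitrarily large zeros tends to zero. At each of the two limiting values of $h$, some equation with the corresponding feedback has a nontrivial periodic solution.
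\end{proposition}

The two periodic solutions, $\varpi^-$ and $\varpi^+$, are due to Myshkis and Soboleva. Later work has concentrated on this first threshold. Stavroulakis and Braverman \cite{SB} found its counterpart for mixed feedback. In \cite{BS} they proved convergence to the threshold solutions in that case, and refined the conjecture of Buchanan and Lillo on convergence to $\varpi^+$. They also describe a wider picture, in which finitely many nondecaying solutions appear as the delay grows. They call for a theory that treats both signs of feedback together, and point out that the discrete Lyapunov functions of Mallet-Paret and Sell \cite{MS} require a regularity of the delay that the extremal equations lack.

This raises the question of \emph{how many} nondecaying solutions a given delay permits. Finiteness, in the following sense, is classical.

\begin{proposition}[Kurzweil \cite{K1,K2,K3}]
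For every $\gamma\ge0$, the solutions of \eqref{eq} on $\R$ which are $O(e^{\gamma|t|})$ as $t\to-\infty$ form a space of finite dimension, bounded in terms of $h$ and $\gamma$.
\end{proposition}

The nonlinear counterpart is the finite dimensionality of compact invariant sets, proved by Mallet-Paret \cite{MP} and Ma\~n\'e \cite{Ma}. Stavroulakis \cite{St} recently extended and refined Kurzweil's estimates. Anikushin \cite{An} used the trace formula in adapted Hilbert metrics to obtain effective bounds for attractors, which are linear in the delay for scalar equations with one delay. To our knowledge, the optimal coefficient of $h$ was not known in either the linear or the nonlinear problem.

In the present paper we find this coefficient and, for \eqref{eq}, the lower order terms as well. The results are stated in Section 2, and Section 3 collects auxiliary facts. In Section 4 we bound the growth of determinants of solutions and construct equations which show that the bounds are sharp. The main theorems are proved in Section 5 and Appendix A. Section 6 discusses what remains unknown. The two propositions above are not used in the proofs.

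\section{The sequence of critical delays}

\begin{definition}
Let $h_N^-$, $h_N^+$ and $h_N$ be the infima of those $h$ for which some equation \eqref{eq}, with negative, positive and mixed feedback respectively, has $N$ linearly independent periodic solutions with a common period. For the same three classes, let $d^-(h)$, $d^+(h)$ and $d(h)$ be the greatest dimension of the space of solutions on $\R$ that are bounded on $(-\infty,0]$.
\end{definition}

For $p\equiv\pm1$ a periodic solution must have zeros, so Proposition \ref{ML} gives
\[
h_1^-=\tfrac32,\qquad h_1^+=2.75+\ln2 .
\]
Let $W$ be the Lambert function, $W(s)e^{W(s)}=s$. Recall that $W(s)=\ln s-\ln\ln s+o(1)$ as $s\to\infty$, and that $0<W'(s)<1/s$.

\medskip
\noindent\textbf{Main Result.} \emph{As $N\to\infty$,
\[
h_N=N+O(N^{-1/2}),\qquad h_N^-=N+O(N^{-1/2}),\qquad h_N^+=N+1+W(N)+O(N^{-1/2}).
\]
Moreover, $\lfloor h\rfloor\le d(h)\le\lceil h\rceil$ for every $h>0$, and for all $h$ outside a set of density zero,
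\[
d(h)=d^-(h)=\lfloor h\rfloor,\qquad d^+(h)=\lfloor h-W(h)\rfloor .
\]}

Explicit inequalities are given in Theorem \ref{Tcrit}. Systems and exponentially bounded solutions are covered by Theorem \ref{Tkurz}, and nonlinear equations by Theorem \ref{Tattr}. For comparison, the autonomous equations $x'(t)=\pm x(t-h)$ have only $h/\pi+O(1)$ characteristic roots in the closed right half-plane. The next example shows where the coefficient $1$ comes from.

\begin{example}\label{Estep}
Let $N\ge2$, $P>0$, and
\[
x'(t)=\pm x\big((k-N+1)P\big),\qquad kP\le t<(k+1)P,\quad k\in\mathbb Z .
\]
Here $h=NP$. In one step, the row of the last $N$ values of $x$ on the grid $P\mathbb Z$ is transformed by
\[
(v_1,\dots,v_N)A_\pm=(v_2,\dots,v_N,\;v_N\pm Pv_1),\qquad |\det A_\pm|=P .
\]
Thus $N$-dimensional volumes grow as soon as $h>N$.
\end{example}

We have to prove that no equation can do appreciably better, and that growth of volume can be shared equally among all $N$ directions. For the first task, observe that $\det(x^k(t_l))$, as a function of $t_N$, is a solution that vanishes at $t_{N-1}$. Hence it can be estimated in the way that a solution is estimated after a zero in \cite{My,SB,BS}. For the second, we insert an interval of fixed length on which the equation rotates the space of solutions.

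\section{Auxiliary results}

We use the maximum norm on $\R^n$, and write $x(j,t)$ for the $j$th component of $x(t)$. As usual, $x_t(s)=x(t+s)$ for $s\in[-h,0]$, and $\|x_t\|$ is the supremum norm. We put $s_+=\max\{s,0\}$.

\begin{definition}
A linear space $E$ of continuous functions $[a-h,\infty)\to\R^n$ is \emph{admissible} if each $x\in E$ is locally absolutely continuous on $[a,\infty)$ and
\begin{equation}\label{adm}
\frac{d}{dt}|x(j,t)|\le\|x_t\|\qquad\text{for a.e. }t\ge a,\quad j=1,\dots,n .
\end{equation}
A space of functions on $\R$ is admissible if this holds for every $a$.
\end{definition}

The solutions of \eqref{eq} form an admissible space. So do the solutions of any linear system $x'(t)=-\Gamma x(t)+B(t)x_t$ with $\|B(t)\|\le1$ and a nonnegative diagonal matrix $\Gamma$. In particular, several or distributed delays are allowed. By Gronwall's inequality, \eqref{adm} implies
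\begin{equation}\label{gron}
\|x_t\|\le e^{t-s}\|x_s\|,\qquad t\ge s\ge a .
\end{equation}

For $x^1,\dots,x^N\in E$ and points $z_l=(j_l,t_l)$, set
\[
\Delta(z_1,\dots,z_N)=\det\big(x^k(z_l)\big)_{k,l=1}^N,\qquad
V(t)=\max\{|\Delta(z_1,\dots,z_N)|:\ t-h\le t_l\le t\}.
\]
We call $\lambda$ a \emph{growth bound of order $N$} if there is a constant $C=C(n,N,h,\lambda)$ such that, for all admissible $E$ and all $x^1,\dots,x^N\in E$,
\begin{equation}\label{gb}
V(t)\le Ce^{\lambda(t-a)}\prod_{k=1}^N\|x^k_a\|,\qquad t\ge a+h .
\end{equation}
Counting solutions by means of determinants goes back to Kurzweil. Antisymmetric functions such as $\Delta$ were studied for delay equations by Mallet-Paret and Nussbaum \cite{MN}.

\begin{lemma}\label{Lcount}
Let $x^1,\dots,x^N$ be independent elements of an admissible space on $\R$, with $x^k(t)=O(e^{\rho_kt})$ as $t\to-\infty$. Then $\rho_1+\dots+\rho_N\le\lambda$ for every growth bound $\lambda$ of order $N$.
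\end{lemma}

\begin{proof}
By \eqref{gron}, the subspaces $\{x\in\operatorname{span}(x^k):x_t=0\}$ decrease as $t\to-\infty$. Their intersection is trivial, so one of them is trivial. For that $t$ we have $V(t)>0$. Now let $a\to-\infty$ in \eqref{gb}.
\end{proof}

Under positive feedback, one solution is forced to grow at a definite rate.

\begin{lemma}\label{Lpos}
If $p\equiv1$, then \eqref{eq} has a positive, strictly increasing solution $u$ on $\R$ with $u(t)=O(e^{\rho t})$ as $t\to-\infty$, where $\rho=W(h)/h$.
\end{lemma}

\begin{proof}
Let $u_k$ be a positive constant on $(-\infty,-k]$ and solve \eqref{eq} afterwards, normalized by $u_k(0)=1$. Successive approximations show that $u_k$ is positive and nondecreasing, so $0\le u_k'\le u_k$. A subsequence converges locally uniformly to a positive solution $u$ on $\R$. It is strictly increasing, and $u'(t)\ge u(t-h)$.

Fix $s<0$. Since $\rho=e^{-\rho h}$, the function $v(t)=u(s-h)e^{\rho(t-s)}$ solves $v'(t)=v(t-h)$. We have $v\le u$ on $[s-h,s]$, hence also afterwards, by the method of steps. At $t=0$ this gives $u(s-h)\le e^{\rho s}$.
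\end{proof}

The next lemma will distribute growth evenly. Mixing Lyapunov exponents by inserted rotations is a familiar idea, due to Millionshchikov and Ma\~n\'e; compare \cite{BV}.

\begin{lemma}\label{Lrot}
For every operator $B$ on an $m$-dimensional Euclidean space there is an orthogonal operator $Q$ such that $(BQ)^m=|\det B|\,I$.
\end{lemma}

\begin{proof}
Take a singular value decomposition $B=U_1\Sigma U_2^T$ and the permutation matrix $\Pi$ of an $m$-cycle. Then $(\Sigma\Pi)^m=(\det\Sigma)I$, so $Q=U_2\Pi U_1^T$ has the required property.
\end{proof}

The passage from volumes to dimension follows the scheme of Douady and Oesterl\'e \cite{DO}, developed for Banach spaces by Thieullen \cite{Th}. We prove the version that we need.

\begin{lemma}\label{Lcover}
Let $K$ be compact and let $\mathcal B\subset C(K)$ be bounded, convex and symmetric. Put $D_0=1$ and
\[
D_k=\sup\{|\det(y_i(z_j))_{i,j=1}^k|:\ y_i\in\mathcal B,\ z_j\in K\}.
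\]
If $r>0$ and $D_N<r^N$, then $\mathcal B$ can be covered by at most $C\max_{0\le k<N}D_kr^{-k}$ sets of diameter at most $Cr$, where $C$ depends only on $N$.
\end{lemma}

\begin{proof}
Let $k$ maximize $D_kr^{-k}$ over $0\le k\le N$. Then $k<N$ and $D_{k+1}\le rD_k$. If $k=0$, then $\mathcal B$ has diameter at most $2r$. Otherwise $D_{k-1}\le D_k/r$. Choose $y_i,z_j$ such that the matrix $Y$ with columns $\pi y_1,\dots,\pi y_k$ satisfies $|\det Y|\ge D_k/2$, where $\pi y=(y(z_j))_{j=1}^k$.

For $y\in\mathcal B$ and $z\in K$, expand the determinant of $y_1,\dots,y_k,y$ at $z_1,\dots,z_k,z$ along the values of $y$. This gives $|y(z)|\le2r+2k|\pi y|$. Divide $\R^k$ into cubes of side $r$. Applying the last inequality to $(y-\tilde y)/2$, we see that the part of $\mathcal B$ which $\pi$ maps into one cube has diameter at most $(4+2k)r$.

By Cramer's rule, $\pi\mathcal B\subset Y[-2,2]^k$, and the entries of $Y^{-1}$ are at most $2D_{k-1}/D_k\le2/r$ in modulus. Hence every cube that meets $\pi\mathcal B$ lies in $Y[-2-2k,2+2k]^k$. Comparing volumes, there are at most $(4+4k)^kD_kr^{-k}$ such cubes.
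\end{proof}

\section{Critical delay for $N$ solutions}

\subsection{Growth bounds for determinants}

We compare $\Delta$ with a weight, and show that the maximum of the ratio is already attained on the initial interval. Exponential weights on the past also appear in the adapted metrics of \cite{An}. Here the latest point of each component is weighted differently from the others.

\begin{lemma}\label{Lmain}
Let $\theta\ge1$ and $\kappa>0$ satisfy
\begin{equation}\label{cond}
e^{\kappa h}(1-e^{-\kappa g})\le\kappa e^{\theta g}\qquad\text{for all }g\ge0 .
\end{equation}
Then $n(\theta+\kappa)-\kappa N$ is a growth bound of order $N$, for every $N\ge1$.
\end{lemma}

\begin{proof}
The constant in \eqref{gb} will not depend on $\theta$. Increasing $\theta$ slightly and passing to the limit, we may therefore assume that $\theta>1$ and that \eqref{cond} is strict. Let $a=0$, fix $b\ge h$, and put
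\[
\sigma=\theta+\kappa,\qquad \ell=\kappa h/\sigma\in(0,h).
\]
For $T\in[h,b]$ and a finite list $Z$ of points $(j_l,t_l)$ with $-h\le t_l\le T$, define
\[
m_j(Z,T)=\max\big(\{T-\ell\}\cup\{t_l:j_l=j\}\big),\qquad
\Phi(Z,T)=\exp\Big(\sigma\sum_{j=1}^nm_j(Z,T)-\kappa\sum_lt_l\Big).
\]
The weight $\Phi$ is continuous, and nondecreasing in $T$. Let $M$ be the maximum of $|\Delta(Z)|/\Phi(Z,T)$ over all such pairs with $N$ points. We may assume $M>0$. Choose a maximizing pair with the least $T$. We claim that $T=h$.

Suppose that $T>h$. Some point of $Z$ has time $T$, since otherwise $T$ could be decreased. Let this point be $(j,T)$, and let $Z'$ be the list of the other points. Put
\[
g_i=T-m_i(Z',T)\in[0,\ell],\qquad
y(i,s)=\frac{e^{\kappa T}\,\Delta\big(Z',(i,T+s)\big)}{M\,\Phi(Z',T)} .
\]
Expanding the determinant shows that $y$ is a translate of an element of $E$. By the definition of $M$,
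\begin{equation}\label{ybd}
|y(i,s)|\le\exp\big(-\kappa s+\sigma(s+g_i)_+\big)\quad(-2h\le s\le0),\qquad |y(j,0)|=e^{\sigma g_j}.
\end{equation}
Let $s\in[-\ell,0]$. The convex function $v\mapsto-\kappa v+\sigma(v+\ell)_+$ takes the values $\kappa(h-s)$ and $\kappa h$ at the ends of $[s-h,0]$. So \eqref{ybd} and \eqref{adm} give
\begin{equation}\label{yder}
\frac d{ds}|y(j,s)|\le e^{\kappa(h-s)}\qquad\text{for a.e. }s\in[-\ell,0].
\end{equation}
We distinguish two cases.

I) $g_j<\ell$. Then $(j,T-g_j)$ belongs to $Z'$, so $y(j,-g_j)=0$. Integrating \eqref{yder}, we get $\kappa e^{\sigma g_j}\le e^{\kappa h}(e^{\kappa g_j}-1)$. This contradicts the strict form of \eqref{cond}.

II) $g_j=\ell$. For $0<\varepsilon<\ell$, relations \eqref{ybd} and \eqref{yder} give
\[
e^{\kappa h}=|y(j,0)|\le|y(j,-\varepsilon)|+\varepsilon e^{\kappa(h+\varepsilon)}\le e^{\kappa h}\big(e^{-\theta\varepsilon}+\varepsilon e^{\kappa\varepsilon}\big).
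\]
This fails for small $\varepsilon$, because $\theta>1$.

Thus $T=h$. Since $\Phi(Z,h)\ge e^{-\kappa Nh}$, inequality \eqref{gron} gives $M\le N!\,e^{(1+\kappa)Nh}\prod_k\|x_0^k\|$. Finally, $V(b)\le Me^{n\sigma b-\kappa N(b-h)}$, which is \eqref{gb}.
\end{proof}

To make the best use of \eqref{cond}, set
\[
\Theta(\nu)=\nu(\nu-1)\ln\frac{\nu}{\nu-1}=\nu-\sum_{k=1}^\infty\frac{\nu^{1-k}}{k(k+1)},\qquad \nu>1 .
\]
The series shows that $\Theta$ increases from $0$ to $\infty$, and that its inverse $\nu(h)$ satisfies
\[
h+\tfrac12<\nu(h)<h+1,\qquad \nu(h)=h+\tfrac12+O(1/h).
\]

\begin{corollary}\label{Cmain}
For every $N\ge1$ and $\gamma\ge0$, the following are growth bounds of order $N$:
\[
\frac{n\nu(h)-N}{\nu(h)-1},\qquad\quad n\Big(e^{\gamma h}+\gamma+\frac1h\Big)-\Big(\gamma+\frac1h\Big)N .
\]
\end{corollary}

\begin{proof}
The maximum of $e^{-g}(1-e^{-\kappa g})/\kappa$ over $g\ge0$ is $(1+\kappa)^{-1-1/\kappa}$. So for $\theta=1$, condition \eqref{cond} reads $h\le\Theta(1+1/\kappa)$, and we take $\kappa=1/(\nu(h)-1)$. For the second bound take $\theta=e^{\gamma h}$ and $\kappa=\gamma+1/h$. Then $e^{\kappa h}(1-e^{-\kappa g})/\kappa\le e\theta g\le e^{\theta g}$.
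\end{proof}

For scalar equations, Corollary \ref{Cmain} leaves a gap of about $1/2$ in the critical delay. To close it, we use a weight that also takes account of the distances between consecutive points.

\begin{lemma}\label{Lfine}
Let $n=1$, $N\ge2$, $0<\kappa<1/2$, and
\begin{equation}\label{cond2}
h\le\frac1\kappa+2-\sqrt{2\kappa}-4\kappa .
\end{equation}
Then $\lambda=1-\kappa(N-2)$ is a growth bound of order $N$.
\end{lemma}

\begin{proof}
I) \emph{The weight.} Set
\[
\theta=1+\kappa,\qquad q=\frac{\theta}{\theta+\kappa},\qquad\beta=1-q=\frac{\kappa}{1+2\kappa},\qquad\alpha=\frac{1-\sqrt{2\kappa}}{\theta},\qquad H=h-\alpha .
\]
Let $\omega(g)=\max\{q,\theta ge^{1-\theta g}\}$ for $0\le g\le1/\theta$, and $\omega(g)=1$ for $g\ge1/\theta$. This function is continuous and nondecreasing, with values in $[q,1]$. We have
\begin{equation}\label{om}
\omega(\alpha)=q,\qquad e^{-\kappa g}\omega(g)\le q,\qquad e\theta g\le e^{\theta g}\omega(g)\qquad(g\ge0).
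\end{equation}
The first relation follows from $(1-\sqrt{2\kappa})e^{\sqrt{2\kappa}}\le e^{-\kappa}\le q$, and the other two from $ve^{1-v}\le1$.

The function $\chi(v)=\kappa v-\beta(v-H)_+$ is increasing. Since $\beta\alpha\ge\kappa(1-\sqrt{2\kappa}-3\kappa)$, condition \eqref{cond2} gives $\chi(h)\le1+\kappa-\kappa^2\le1+\ln\theta$. Hence
\begin{equation}\label{chi}
e^{\chi(v)}\le e\theta,\qquad v\le h .
\end{equation}

Let $a=0$ and fix $b\ge h$. On the compact set of tuples $-h\le t_1\le\dots\le t_N\le b$ with $t_N-t_1\le h$, define
\[
\Phi=\exp\Big(\theta t_N-\kappa\sum_{i<N}t_i-\beta(t_N-t_1-H)_+\Big)\prod_{i<N}\omega(t_{i+1}-t_i).
\]
The ratio $\Phi/e^{\lambda t_N}$ lies between two positive constants depending only on $N,h,\kappa$. Let $M=\max|\Delta|/\Phi$, which we may assume positive, and choose a maximizing tuple with the least $t_N$. In view of \eqref{gron}, it suffices to show that $t_N\le h$.

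Suppose that $t_N>h$. Then $0<t_1<\dots<t_N$. By minimality and compactness, there is $M'\in(0,M)$ such that $|\Delta|\le M'\Phi$ on all tuples whose last entry is at most $t_{N-1}$. Put $R=t_{N-1}-t_1$ and
\[
K=\exp\Big(\theta t_{N-1}-\kappa\sum_{i<N}t_i\Big)\prod_{i<N-1}\omega(t_{i+1}-t_i),\qquad
y(s)=\frac{\Delta(t_1,\dots,t_{N-1},t_{N-1}+s)}{M'K}.
\]
Then $y(0)=0$, and $y$ satisfies \eqref{adm} for $s\ge0$. We shall prove that
\begin{equation}\label{goal}
|y(s)|\le e^{\theta s-\beta\eta(s)}\omega(s),\qquad 0\le s\le h-R,\quad\text{where }\eta(s)=(s+R-H)_+ .
\end{equation}
At $s=t_N-t_{N-1}$ this says $M\le M'$, which is a contradiction.

II) \emph{Bounds before the zero.} Let $0\le v\le h$. Replace $t_N$ by $t_{N-1}-v$ and reorder the tuple. If $v\ge R$, the new point is the earliest, and the weight equals $Ke^{\chi(v)}\omega(v-R)$. If $v<R$, the new point splits a gap into a left part $g'\le R-v$ and a right part $g''$. The weight is then
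\[
Ke^{\chi(R)-\kappa(R-v)}\frac{\omega(g')\omega(g'')}{\omega(g'+g'')}\le Ke^{\chi(R)}e^{-\kappa(R-v)}\omega(R-v).
\]
By \eqref{om} and \eqref{chi}, we obtain $|y(-v)|\le e\theta$ for all $v\in[0,h]$, and $|y(-v)|\le qe\theta$ if in addition $v\le R+\alpha$.

III) \emph{Growth after the zero.} Let $c(s)=1$ for $s<H-R$, and $c(s)=q$ otherwise. Since $s\ge H-R$ means $h-s\le R+\alpha$, part II gives
\[
|y|'(s)\le\max\Big\{e\theta c(s),\ \max_{[0,s]}|y|\Big\}\qquad\text{for a.e. }s\in[0,h-R].
\]
Apply the comparison theorem for ordinary differential inequalities to $\int_0^s(|y|')_+$, which dominates $\max_{[0,s]}|y|$. It yields $|y|\le\psi$ on $[0,h-R]$, where
\[
\psi'=\max\{e\theta c,\psi\},\qquad\psi(0)=0 .
\]
This is the analogue of the comparison function $\psi_\tau$ of \cite[Section 4]{BS}.

As $\psi$ increases and $c$ does not, the inequality $\psi<e\theta c$ holds exactly on an initial interval. On that interval $\psi(s)=e\theta\int_0^sc\ge e\theta c(s)s$, so $s\le1$. Also $\eta(s)\le\alpha<1$. Hence, on that interval,
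\[
\psi(s)=e\theta\big(s-\beta\min\{s,\eta(s)\}\big)\le e\theta s\,(1-\beta\eta(s))\le e^{\theta s-\beta\eta(s)}\omega(s),
\]
by \eqref{om}. Afterwards $(\ln\psi)'=1$, while the logarithmic derivative of the right-hand side is at least $\theta-\beta>1$. This proves \eqref{goal}.
\end{proof}

\subsection{Sharpness of the bounds}

Fix $N\ge2$ and $P>0$. We regard $N$ solutions of \eqref{eq} as the coordinates of a column $X(t)\in\R^N$, and form the square matrix
\[
F(t)=\big(X(t-(N-1)P),\dots,X(t-P),X(t)\big).
\]
A \emph{block} of length $T$, where $T=P$ or $T\ge(N-1)P$, is a choice of $p$ and $\tau$ on $[0,T]$ with the following properties: $p$ is piecewise constant with values in $\{0,\pm1\}$, the delay is at most $h$, and all negative values of $\tau$ belong to $\{-P,\dots,-(N-1)P\}$. By linearity, $F(T)=F(0)G$ for a matrix $G$, which we call the \emph{matrix of the block}. When blocks are concatenated, their matrices multiply. For instance, $A_\pm$ in Example \ref{Estep} are matrices of blocks of length $P$.

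We use two operations. If $w$ is the value of $X$ at an available time, we can \emph{add} $cw$ to $X$ by holding $\tau$ at that time, with $p=\operatorname{sgn}c$, on an interval of length $|c|$. We can also \emph{wait}, taking $p=0$ and $\tau(t)=t$.

Let $r>1$ be the root of $r^{N-1}(r-1)=P$, and let $\xi$ be the row $(1,r,\dots,r^{N-1})$. Then $\xi A_+=r\xi$.

\begin{lemma}\label{Lsteer}
In each of the following cases there is a $T$ such that every matrix sufficiently close to $G_0$ is the matrix of a block of length $T$, with the indicated values of $p$:
\begin{enumerate}
\item[I)] $p\in\{0,\pm1\}$, $h>\max\{1,(N-1)P\}$, and $G_0=0$;
\item[II)] $p\in\{0,-1\}$, $P>1$, $h=NP$, and $G_0=0$;
\item[III)] $p\in\{0,1\}$, $h=NP$, and $G_0=w\xi$ for a suitable column $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
We start from $F(0)=I=(e_1,\dots,e_N)$ and must reach a prescribed $F(T)=G$. Fix a small $\delta>0$. First add $\pm\delta e_1,\dots,\pm\delta e_{N-1}$ in turn, with a permitted sign. The delay used is at most $(N-1)(P+\delta)<h$. The starting point and the successive endpoints, $w_1=e_N,w_2,\dots,w_N$, form a basis, and they are attained at times in $[0,N\delta]$. From now on we use only $\tau\ge0$.

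In case I, add $-w_N$ to reach the origin. Then, for each $i$, add $\delta w_i$ and $-\delta w_i$. We are back at the origin at a time $t_0\le1+3N\delta$, and the basis $\delta w_1,\dots,\delta w_N$ has been attained during $[t_0-2N\delta,t_0]$.

In case II, add $-w_N,-\delta w_1,\dots,-\delta w_N$ to reach $w_0=-\delta\sum_{i=1}^Nw_i$, and then add $-w_0$. We are at the origin at a time $t_0\le2+2N\delta$. Every small vector is a combination of $w_0,\dots,w_N$ with small nonpositive coefficients.

In both cases, any sufficiently small displacement can now be made within time $\delta$. Put $s_j=t_0+\delta+(j-1)P$ and $T=s_N$. Move to the first column of $G$ during $[t_0,s_1]$. For $j<N$, move from the $j$th column to the next during $[s_j,s_j+\delta]$, and wait the rest of the time. Then $F(T)=G$. After the first stage, the delay is at most
\[
\max\{1+3N\delta,\ (N-2)P+(2N+2)\delta\}\ \text{ in case I},\qquad 2+(N-2)P+(2N+2)\delta\ \text{ in case II}.
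\]
These numbers are less than $h$ for small $\delta$.

In case III, put $w=w_N+\delta\sum_{i=1}^Nw_i$. Every point near $w$ can be reached by time $3N\delta$. Consecutive columns of $w\xi$ differ by $r^{j-1}(r-1)w$, where $1\le j<N$. The coordinates of these differences in the basis $(w_i)$ are positive, and their sum is at most $(1+N\delta)P/r<P$. For $G$ near $w\xi$, the coordinates remain positive with sum less than $P$. So we can pass from each column of $G$ to the next within time $P$, and obtain $F(T)=G$ at $T=3N\delta+(N-1)P$. The delay is at most $T<h$.
\end{proof}

\begin{proposition}\label{Pupper}
Let $N\ge2$. Then
\[
h_N^-\le N,\qquad h_N\le(N-1)\Big(1+\ln\frac N{N-1}\Big)<N ,
\]
and $h_{N-1}^+\le NP$ for every $P>1$ with $P^{N-2}(P-1)>1$.
\end{proposition}

\begin{proof}
Suppose that a concatenation of blocks has matrix $M$, and repeat it periodically on $\R$. Every row $\zeta$ with $\zeta M^m=\zeta$ gives a periodic solution, whose values at $-(N-1)P,\dots,0$ are the entries of $\zeta$. All solutions are constant on the waiting intervals. Collapsing these intervals to points gives an equation with $|p|\equiv1$. This does not increase the delay, and it preserves periodicity and independence. So it suffices to find $M$ and $m$ with enough such rows.

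\emph{Negative feedback.} Let $P>1$ and $h=NP$. By Lemma \ref{Lrot}, there are orthogonal matrices $Q_k$ with $(A_-^kQ_k)^N=P^kI$. For large $k$, Lemma \ref{Lsteer}(II) shows that $G=P^{-k/N}Q_k$ is the matrix of a block. Then $M=A_-^kG$ satisfies $M^N=I$. Thus $h_N^-\le NP$, and we let $P\to1$.

\emph{Mixed feedback.} Let $a=(N-1)/N$, $P>a-\ln a>1$ and $h=(N-1)P+a$. Take the block of length $P$ with $p=1$, $\tau(t)=-(N-1)P$ on $[0,a]$, and $\tau(t)=t$ on $(a,P]$. It acts by
\[
(v_1,\dots,v_N)\mapsto\big(v_2,\dots,v_N,\ e^{P-a}(v_N+av_1)\big),
\]
and its determinant has modulus $ae^{P-a}>1$. The preceding argument, with Lemma \ref{Lsteer}(I), gives $h_N\le h$. Now let $P\to a-\ln a$.

\emph{Positive feedback.} Let $h=NP$. The condition $P^{N-2}(P-1)>1$ means that $P>r$. The space of columns $Y=\ker\xi$ is invariant under $A_+$, and $|\det(A_+|_Y)|=P/r>1$. Apply Lemma \ref{Lrot} to $A_+^k|_Y$, and extend the resulting operator $Q_k$ by zero on $Y^\perp$. For large $k$, Lemma \ref{Lsteer}(III) provides a block with matrix
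\[
G=w\xi+(r/P)^{k/(N-1)}Q_k .
\]
Then $M=A_+^kG$ preserves $Y$, and $M^{N-1}$ is the identity on $Y$. So $M^{N-1}-I$ has rank at most one, and $M^{N-1}$ fixes $N-1$ independent rows.
\end{proof}

\section{Main Results}

We begin with Kurzweil's problem for general systems.

\begin{theorem}\label{Tkurz}
Let $E$ be an admissible space of functions $\R\to\R^n$. For $\gamma\ge0$, let $E_\gamma$ consist of its elements which are $O(e^{\gamma|t|})$ as $t\to-\infty$. Then
\[
\dim E_0\le n\nu(h)<n(h+1),\qquad \dim E_\gamma\le n\big(he^{\gamma h}+\gamma h+1\big).
\]
Conversely, if $h>1$ and $N$ is an integer with $2\le N<he^{\gamma h}$, then $\dim E_\gamma\ge nN$ for some system of $n$ uncoupled equations \eqref{eq}.
\end{theorem}

\begin{proof}
The upper bounds follow from Corollary \ref{Cmain} and Lemma \ref{Lcount}, with all $\rho_k=0$ and all $\rho_k=-\gamma$, respectively.

For the converse it suffices to take $n=1$. Let $P=h/N$, and choose orthogonal $Q_k$ with $(A_-^kQ_k)^N=P^kI$. By Lemma \ref{Lsteer}(I), there are $c>0$ and $T$, independent of $k$, such that $cQ_k$ is the matrix of a block of length $T$. Periodic repetition of the concatenation with matrix $A_-^k\,cQ_k$ gives $N$ independent solutions on $\R$ with
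\[
x\big(t+N(kP+T)\big)=c^NP^kx(t).
\]
As $k\to\infty$, their exponential rate tends to $h^{-1}\ln(h/N)>-\gamma$. So they belong to $E_\gamma$ for large $k$.
\end{proof}

\begin{theorem}\label{Tcrit}
For every $N\ge2$,
\[
N-1<N(N-1)\ln\frac N{N-1}\le h_N\le h_N^-\le N,\qquad h_N<N .
\]
For $N\ge5$,
\begin{equation}\label{low}
h_N\ge N-\varepsilon_N,\qquad\text{where }\ \varepsilon_N=\sqrt{\frac2{N-2}}+\frac4{N-2}.
\end{equation}
Both lower bounds hold, more generally, for every $h$ at which some equation \eqref{eq} has $N$ independent solutions bounded on $(-\infty,0]$. Finally,
\[
h_N^+=N+1+W(N)+O(N^{-1/2}),\qquad N\to\infty .
\]
\end{theorem}

\begin{proof}
The upper bounds for $h_N$ and $h_N^-$ are in Proposition \ref{Pupper}, and $h_N\le h_N^-$ by definition. Suppose that there are $N$ independent solutions bounded on $(-\infty,0]$. Theorem \ref{Tkurz} gives $h\ge\Theta(N)>N-1$. If $N\ge5$ and $h<N-\varepsilon_N$, then \eqref{cond2} holds for some $\kappa\in(\frac1{N-2},\frac12)$. Lemma \ref{Lfine} then gives a negative growth bound, contradicting Lemma \ref{Lcount}. This proves \eqref{low}.

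Now let $p\equiv1$ and let $h$ be large. Then \eqref{cond2} holds with $1/\kappa=h-2+2h^{-1/2}$. Let the space of solutions bounded on $(-\infty,0]$ have dimension $N\ge2$, and choose a basis containing the solution $u$ of Lemma \ref{Lpos}. Lemmata \ref{Lcount} and \ref{Lfine} give $W(h)/h\le1-\kappa(N-2)$. Therefore, for large $h$,
\begin{equation}\label{dplus}
d^+(h)\le2+\Big(1-\frac{W(h)}h\Big)\big(h-2+2h^{-1/2}\big)\le h-W(h)+3h^{-1/2}.
\end{equation}
Since $u$ is not periodic, $h>h_{N-1}^+$ implies $d^+(h)\ge N$, and in particular $h>N-1$. Thus \eqref{dplus} yields $h_{N-1}^+\ge N+W(N)-O(N^{-1/2})$.

For the opposite inequality, take $P=1+v/N$ with $v=W(N)+N^{-1/2}$. Using $W(N)+\ln W(N)=\ln N$, we get
\[
\ln\big(P^{N-2}(P-1)\big)\ge v-\frac{v^2+4v}{2N}+\ln W(N)-\ln N=N^{-1/2}-O\Big(\frac{\ln^2N}N\Big).
\]
This is positive for large $N$, so Proposition \ref{Pupper} gives
\begin{equation}\label{hplus}
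h_{N-1}^+\le N+W(N)+N^{-1/2}.
\end{equation}
It remains to replace $N$ by $N+1$ and use $W(N+1)-W(N)=O(1/N)$.
\end{proof}

\begin{corollary}\label{Ccount}
For every $h>0$ we have $\lfloor h\rfloor\le d(h)\le\lceil h\rceil$. In particular, $d(h)=h$ for integer $h$. If $N\ge5$ and $N-1<h<N-\varepsilon_N$, then $d(h)=d^-(h)=\lfloor h\rfloor$. If $h$ is large and the distance from $h-W(h)$ to the integers exceeds $3h^{-1/2}$, then $d^+(h)=\lfloor h-W(h)\rfloor$.
\end{corollary}

\begin{proof}
We have $d(h)<h+1$ by Theorem \ref{Tkurz}, and $d(h)\ge1$ because of the equation $x'=x$. The remaining assertions about $d$ and $d^-$ follow from Theorem \ref{Tcrit}. In the last assertion, put $N=\lfloor h-W(h)\rfloor$. Then $d^+(h)\le N$ by \eqref{dplus}. Also $h>N+W(h)+3h^{-1/2}>h_{N-1}^+$ by \eqref{hplus}, so $d^+(h)\ge N$.
\end{proof}

The excluded values of $h$ have density zero, so the Main Result is proved.

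\begin{remark}
In Lemma \ref{Lcount} one may replace $\rho_k=0$ by $\rho_k=-\varepsilon$ and let $\varepsilon\to0$. The upper bounds for $\dim E_0$, $d$ and $d^\pm$ therefore persist for solutions that grow subexponentially as $t\to-\infty$. For a periodic equation, they thus bound the number of Floquet multipliers of modulus at least one, counted with algebraic multiplicity, whatever the period.
\end{remark}

We now turn to the autonomous system
\begin{equation}\label{nl}
x'(t)=-\Gamma x(t)+f(x_t).
\end{equation}
Here $\Gamma$ is a nonnegative diagonal matrix, possibly zero, and $f$ is a $C^1$ map from an open subset of $\mathcal C=C([-h,0],\R^n)$ to $\R^n$. The solution operators $S_t$ are $C^1$ on their open domains, and their derivatives are given by the variational equation \cite[Chapter 2]{HL}. For a compact set $\mathcal A$, let $\mathcal N(\varepsilon)$ be the least number of sets of diameter at most $\varepsilon$ that cover it. Its upper box-counting dimension is
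\[
\dim_B\mathcal A=\limsup_{\varepsilon\to0}\frac{\ln\mathcal N(\varepsilon)}{\ln(1/\varepsilon)},
\]
and it dominates the Hausdorff dimension.

\begin{theorem}\label{Tattr}
Let $\mathcal A\subset\mathcal C$ be compact, with $S_t\mathcal A=\mathcal A$ for all $t\ge0$, and let $\|Df\|\le L$ on $\mathcal A$, where $L>0$. Then
\[
\dim_B\mathcal A\le n\,\nu(Lh)<n(Lh+1).
\]
Conversely, whenever $Lh\ge2$, these assumptions are satisfied with $\Gamma=0$ by some $f\in C^\infty$ and some $\mathcal A$ of dimension $n\lfloor Lh\rfloor$.
\end{theorem}

\begin{proof}
Rescaling time, we may assume $L=1$. Put $D=n\nu(h)$ and $\kappa=1/(\nu(h)-1)$. Fix $\kappa'\in(0,\kappa)$ and an integer $N$ with $(\kappa-\kappa')N>\kappa D$. The constants $C_i$ below depend neither on $t$ nor on $\varphi$.

For $\varphi\in\mathcal A$, the solutions of the variational equation along the orbit of $\varphi$ form an admissible space. Let $t\ge h$, and let $\mathcal B$ be the image of the unit ball under $DS_t(\varphi)$, viewed in $C(\{1,\dots,n\}\times[-h,0])$. With $r=e^{-\kappa't}$, Corollary \ref{Cmain} gives
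\[
D_kr^{-k}\le C_1e^{(\kappa D-(\kappa-\kappa')k)t},\qquad0\le k\le N,
\]
in the notation of Lemma \ref{Lcover}. For large $t$, that lemma covers $\mathcal B$ by at most $C_2e^{\kappa Dt}$ sets of diameter at most $C_2r$.

Fix such a $t$. Since $S_t$ is $C^1$ and $\mathcal A$ is compact, for all small $\varepsilon$ we have
\[
\|S_t\tilde\varphi-S_t\varphi-DS_t(\varphi)(\tilde\varphi-\varphi)\|\le r\varepsilon
\qquad\text{whenever }\varphi\in\mathcal A,\ \|\tilde\varphi-\varphi\|\le\varepsilon .
\]
Applying $S_t$ to a cover of $\mathcal A=S_t\mathcal A$, we obtain $\mathcal N(C_3r\varepsilon)\le C_2e^{\kappa Dt}\mathcal N(\varepsilon)$, where $C_3=C_2+2$. If $t$ is so large that $C_3r<1$, iteration gives
\[
\dim_B\mathcal A\le\frac{\kappa Dt+\ln C_2}{\kappa't-\ln C_3}.
\]
Now let $t\to\infty$ and then $\kappa'\to\kappa$.

For the converse, let $N=\lfloor h\rfloor$, so that $h>h_N$ by Theorem \ref{Tcrit}. Take $n$ uncoupled copies of the equation constructed in Lemma \ref{Lauto} below, and the product of their invariant sets.
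\end{proof}

\begin{example}
For the Mackey--Glass equation with the classical parameters,
\[
x'(t)=-0.1\,x(t)+\frac{0.2\,x(t-h)}{1+x(t-h)^{10}},
\]
we may take $L=0.2\cdot81/40$. The global attractor therefore has dimension less than $0.405\,h+1$. The coefficient of $h$ obtained in \cite{An} is about $0.996$.
\end{example}

\section{Discussion of the critical delays}

The three kinds of feedback are governed by the same inequality for volumes, which requires no regularity of the delay. Negative feedback turns out to be asymptotically as efficient as mixed feedback. Positive feedback is less efficient for one reason: the positive solution takes at least $W(h)/h$ of the available growth rate. This accounts for the whole logarithmic term in $h_N^+$.

We have not found the exact value of any critical delay with $N\ge2$. For example, Theorem \ref{Tcrit} and the equation $x'(t)=-x(t-\pi/2)$ give only $2\ln2\le h_2\le h_2^-\le\pi/2$. We do not know whether the error $O(N^{-1/2})$ can be reduced, or whether the infima are attained. Nor do we address uniqueness of the extremal solutions, which for $h_1^+$ is the subject of the Buchanan--Lillo conjecture. The block used above for mixed feedback consists of a frozen argument followed by an interval without delay, and these are two of the three regimes that make up $\varpi^+$. It would be interesting to know whether all three regimes together produce the exact extremals for every $N$.

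\appendix
\section{An autonomous realization}

The following construction uses one of the periodic solutions as a clock.

\begin{lemma}\label{Lauto}
Let $N\ge2$ and $h>h_N$. There is a scalar equation $x'(t)=f(x_t)$, with $f\in C^\infty$, which has a compact invariant $N$-dimensional manifold with boundary on which $\|Df\|\le1$.
\end{lemma}

\begin{proof}
Take $N$ independent periodic solutions, with a common period, of an equation whose delay bound is less than $h$. Slowing time down slightly, we obtain a periodic curve $X=(X^1,\dots,X^N)$ and a number $\mu<1$ such that
\[
X'(t)\in\mu K_t\ \text{ a.e.},\qquad K_t=\operatorname{conv}\{\pm X(s):t-h\le s\le t\}.
\]
After a linear change of coordinates, $X^1$ has mean zero. By \eqref{gron} and periodicity, the segments $X_t^1,\dots,X^N_t$ are independent for every $t$. The sets $K_t$ depend continuously and periodically on $t$, so they all contain a fixed ball about the origin.

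The Fej\'er means of $X$ converge uniformly to $X$. Their derivatives are the Fej\'er means of the bounded function $X'$, so at time $t$ they lie within $o(1)$ of $\mu K_t$, uniformly in $t$. We may therefore replace $X$ by a trigonometric polynomial, and $K_t$ by the corresponding hull, so that $X'(t)\in\operatorname{int}K_t$ for all $t$. After a further small perturbation, $X^1$ still has mean zero and has a nonzero first harmonic. Let $\mathbb T$ denote $\R$ modulo the period.

For each $t_0$ we can write $X'(t_0)$ as a finite sum $\sum_ic_iX(t_0+s_i)$, with $s_i\in[-h,0]$ and $\sum|c_i|<1$. Adding terms with zero coefficients, we may assume that the vectors $X(t_0+s_i)$ span $\R^N$. The representation then extends to $t$ near $t_0$ with smooth coefficients. A partition of unity on $\mathbb T$ gives a smooth family of functionals $B(t)\in\mathcal C^*$ with
\[
\|B(t)\|<1,\qquad (X^k)'(t)=B(t)X^k_t,\quad k=1,\dots,N .
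\]

Let $v$ be a primitive of $X^1$. It is a trigonometric polynomial. Define
\[
\iota(t,c)=v_t+\sum_{k=2}^Nc_kX^k_t,\qquad(t,c)\in\mathbb T\times\R^{N-1}.
\]
This map takes values in a finite-dimensional subspace $\mathcal C_0\subset\mathcal C$. It is an immersion along $c=0$, because its partial derivatives there are $X_t^1,\dots,X_t^N$. It is also injective on $c=0$. Indeed, if $v_t=v_s$, then by analyticity $t-s$ is a period of $v$, and hence of its first harmonic. Thus $\iota$ embeds a neighbourhood of $\mathbb T\times\{0\}$.

Take a tubular neighbourhood of the image in $\mathcal C_0$ and a bounded projection $\mathcal C\to\mathcal C_0$. They give a smooth $\mathbb T$-valued function $\vartheta$ on an open subset of $\mathcal C$, with $\vartheta(\iota(t,c))=t$ for all $t$ and all small $c$. Set
\[
f(\varphi)=v'(\vartheta(\varphi))+B(\vartheta(\varphi))\big(\varphi-v_{\vartheta(\varphi)}\big).
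\]
For small $c$, the periodic function $x=v+\sum_{k\ge2}c_kX^k$ solves $x'(t)=f(x_t)$. Moreover, since $v'=X^1$,
\[
Df(v_t)=B(t)+\big[v''(t)-B(t)(v')_t\big]D\vartheta(v_t)=B(t).
\]
Hence $\mathcal A=\iota(\mathbb T\times\{\sum_k c_k^2\le\varepsilon\})$ has the required properties for small $\varepsilon>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} M. Anikushin, \emph{Variational description of uniform Lyapunov exponents via adapted metrics on exterior products}, arXiv:2304.05713.

\bibitem{BV} J. Bochi and M. Viana, \emph{The Lyapunov exponents of generic volume-preserving and symplectic maps}, Ann. of Math., 161 (2005), pp. 1423--1485.

\bibitem{BS} E. Braverman and J. I. Stavroulakis, \emph{Towards a resolution of the Buchanan--Lillo conjecture}, arXiv:2308.06295.

\bibitem{DO} A. Douady and J. Oesterl\'e, \emph{Dimension de Hausdorff des attracteurs}, C. R. Acad. Sci. Paris, 290 (1980), pp. 1135--1138.

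\bibitem{HL} J. K. Hale and S. M. Verduyn Lunel, \emph{Introduction to Functional Differential Equations}, Springer, New York, 1993.

\bibitem{K1} J. Kurzweil, \emph{On solutions of nonautonomous linear delayed differential equations which are defined and bounded for $t\to-\infty$}, Comment. Math. Univ. Carolin., 12 (1971), pp. 69--72.

\bibitem{K2} J. Kurzweil, \emph{On solutions of nonautonomous linear delayed differential equations, which are defined and exponentially bounded for $t\to-\infty$}, \v Casopis P\v est. Mat., 96 (1971), pp. 229--238.

\bibitem{K3} J. Kurzweil, \emph{Solutions of linear nonautonomous functional differential equations which are exponentially bounded for $t\to-\infty$}, J. Differential Equations, 11 (1972), pp. 376--384.

\bibitem{Li} J. C. Lillo, \emph{Oscillatory solutions of the equation $y'(x)=m(x)y(x-n(x))$}, J. Differential Equations, 6 (1969), pp. 1--35.

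\bibitem{MP} J. Mallet-Paret, \emph{Negatively invariant sets of compact maps and an extension of a theorem of Cartwright}, J. Differential Equations, 22 (1976), pp. 331--348.

\bibitem{MN} J. Mallet-Paret and R. D. Nussbaum, \emph{Tensor products, positive linear operators, and delay-differential equations}, J. Dynam. Differential Equations, 25 (2013), pp. 843--905.

\bibitem{MS} J. Mallet-Paret and G. R. Sell, \emph{Systems of differential delay equations: Floquet multipliers and discrete Lyapunov functions}, J. Differential Equations, 125 (1996), pp. 385--440.

\bibitem{Ma} R. Ma\~n\'e, \emph{On the dimension of the compact invariant sets of certain non-linear maps}, in Lecture Notes in Math. 898, Springer, Berlin, 1981, pp. 230--242.

\bibitem{My} A. D. Myshkis, \emph{Linear Differential Equations with Retarded Argument}, 2nd ed., Nauka, Moscow, 1972 (in Russian).

\bibitem{St} J. I. Stavroulakis, \emph{Dimension estimates for nonlinear nonautonomous systems in arbitrary normed spaces}, arXiv:2502.10892.

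\bibitem{SB} J. I. Stavroulakis and E. Braverman, \emph{Stability and oscillation of linear delay differential equations}, J. Differential Equations, 293 (2021), pp. 282--312.

\bibitem{Th} P. Thieullen, \emph{Entropy and the Hausdorff dimension for infinite-dimensional dynamical systems}, J. Dynam. Differential Equations, 4 (1992), pp. 127--159.

\end{thebibliography}

\end{document}
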